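\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Bbar}{\overline{\mathcal{B}}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\Thbar}{\overline{\Theta}}
\newcommand{\phibar}{\overline{\phi}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbb{P}}

\title{Equivariant compactifications of reductive groups\\ and of their Bruhat-Tits buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a complete non-archimedean field $k$, with a functorial Bruhat-Tits building, and let $X$ be any normal equivariant compactification of $G$. We prove that the polyhedral compactification of the building defined by the fan of $X$ embeds homeomorphically in the Berkovich space $X^\an$. Unless the adjoint group is anisotropic, the image is closed exactly when $k$ is locally compact. Over a local field we also determine the closure of the product of two copies of the building. In the wonderful compactification, it is the square of the maximal Satake-Berkovich compactification. The method computes the closure of the building in every complete normal $G$-variety over a local field.
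\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper compares two families of compactifications attached to a connected reductive group $G$ over a complete non-archimedean field $k$. The first consists of the complete varieties which contain $G$ as a dense open subset and to which left and right translations extend. The second consists of the polyhedral compactifications of the extended Bruhat-Tits building $\Bb$ of $G$. Both are governed by fans invariant under the Weyl group. Our aim is to turn this combinatorial analogy into an embedding.

\medskip

Let us describe the two sides. Fix a maximal split torus $S$ and put $V=X_*(S)\otimes\R$. If $X$ is an equivariant compactification of $G$, the normalization of the closure of $S$ in $X$ is a toric variety, so it defines a fan $\Sigma$ in $V$. The cocharacters in the relative interior of a cone $\sigma\in\Sigma$ have a common limit $e_\sigma\in X(k)$. The basic example is the wonderful compactification $\overline G$ of an adjoint group \cite{DCP,Str}, whose fan is the Weyl fan; see \cite{Tim} for many others. On the other side, an invariant fan $\Sigma$ compactifies each apartment of $\Bb$, and gluing yields a space $\Bbar_\Sigma$. Every point of this space has a type, which is a cone of $\Sigma$ up to the Weyl group. Over local fields such compactifications are due to Landvogt \cite{La1} for the Weyl fan, to Werner \cite{Wer} for the fans of irreducible representations, and to Charignon \cite{Char} for arbitrary fans.

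\medskip

Finitely many of these spaces, the Satake-Berkovich compactifications, were realized inside analytic flag varieties by Berkovich \cite[Chapter 5]{Ber} for split groups and by R\'emy, Thuillier and Werner \cite{RTW1,RTW2} in general (see \cite{Ch2} for quasi-reductive groups). The maximal one, denoted by $\Bbar$, corresponds to the Weyl fan. The paper \cite{RTW1} also defines a map $\Theta:\Bb\times\Bb\to G^\an$, where $\Theta(x,y)$ is the generic point of the set of group elements sending $x$ to $y$. For $G$ split and adjoint, the main theorem of \cite{RTW3} extends $\Theta$ continuously to $\Bb\times\Bbar\to\overline G^\an$, compatibly with the boundaries. It identifies $\Bbar$ with the closure of $\Theta(x,\Bb)$ when $k$ is locally compact. Chanfi \cite{Ch1} removed the assumption that $G$ is split. In a different direction, Coles and Ulirsch \cite{CU} relate the building of a group over a trivially valued field to its toroidal embeddings.

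\medskip

Three restrictions remain in \cite{RTW3,Ch1}. Only the wonderful compactification is treated, the case of other compactifications being raised as a question at the end of \cite{RTW3}. The first variable is not allowed to go to infinity. Finally, the map is shown to be a homeomorphism onto its image only for locally compact $k$. We remove these restrictions. We give $\Bbar_\Sigma$ the \emph{cone topology}, defined in section \ref{s-1} in terms of the building and the fan alone. It extends the metric topology of $\Bb$, and it is the usual topology when $k$ is locally compact. As in \cite{RTW1,Ch1}, the building is assumed to be functorial; see the Convention below.

\medskip

\noindent{\bf Theorem.} {\it Let $X$ be a normal equivariant compactification of the connected reductive $k$-group $G$, and let $\Sigma$ be its fan.
\begin{itemize}
\item[{\rm (i)}] The map $\Theta$ extends to a continuous $G(k)\times G(k)$-equivariant map $\Thbar:\Bb\times\Bbar_\Sigma\to X^\an$. For every $x\in\Bb$, the map $\Thbar(x,\cdot)$ is a homeomorphism onto its image. This image is the closure of $\Theta(x,\Bb)$ if and only if $k$ is locally compact or the adjoint group $G_\ad$ is anisotropic.
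\item[{\rm (ii)}] A point of $\Bbar_\Sigma$ has type $\sigma$ if and only if $\Thbar(x,\cdot)$ sends it into the analytification of the orbit $Ge_\sigma G$.
\item[{\rm (iii)}] There is an explicit fan $\Sigma^{(2)}$ in $V\times V$ such that $\Theta$ extends to a continuous equivariant injection $\overline{\Bb\times\Bb}_{\Sigma^{(2)}}\to X^\an$. For locally compact $k$, this is a homeomorphism onto the closure of $\Theta(\Bb\times\Bb)$. The map $\Theta$ extends continuously to $\Bbar_{-\Sigma}\times\Bbar_\Sigma$ if and only if some cone of $\Sigma$ contains a Weyl chamber.
\item[{\rm (iv)}] In particular, if $G$ is adjoint, $\Theta$ extends to a continuous equivariant injection
\[\Thbar:\Bbar\times\Bbar\longrightarrow\overline G^\an ,\]
which is a homeomorphism onto the closure of $\Theta(\Bb\times\Bb)$ when $k$ is locally compact. For parabolic $k$-subgroups $P$ and $Q$, it sends the stratum $\Bb(P_{ss},k)\times\Bb(Q_{ss},k)$ into the analytification of the orbit of type $\tau(P)^{\rm opp}\cap\tau(Q)$.
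\end{itemize}}

\medskip

Part (i) is Theorem \ref{thm-comparison} and part (ii) is Proposition \ref{prop-orbits}. Parts (iii) and (iv) are deduced at the end of section \ref{s-4} from Proposition \ref{prop-double}, which describes $\Sigma^{(2)}$. Remark \ref{rmk-sharp} shows that several natural strengthenings are false.

All the extensions are obtained from one statement, Proposition \ref{prop-main}, which applies to every complete normal $G$-variety. Over a local field it says that the closure of the building is the polyhedral compactification given by the fan of a torus orbit. For example, in any wonderful variety, such as the De Concini-Procesi compactification of a symmetric space $G/H$, one finds the Satake-Berkovich compactification whose type is that of the closed orbit (Proposition \ref{prop-simple}).

\medskip

The paper is organized as follows. Section \ref{s-1} sets up the two kinds of compactifications. Section \ref{s-2} constructs the embedding maps. Section \ref{s-3} computes the fans and compares the boundaries. Section \ref{s-4} compares the topologies without local compactness.

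\medskip

\noindent{\bf Convention.} The absolute value of $k$ is non-trivial. We keep the working hypothesis of \cite[1.3.4]{RTW1}, under which $\Theta$ is defined: the building of $G$ exists and is functorial for a cofinal family of non-archimedean extensions of $k$. It holds if $G$ is split, and for every $G$ if $k$ is discretely valued with perfect residue field. We write $Z$ for the centralizer of $S$, $N$ for the group of $k$-points of its normalizer, $W$ for the Weyl group, $\Phi$ for the root system, and $A\subset\Bb$ for the apartment of $S$. Weyl chambers $C\subset V$ are closed, and $U_C$ is generated by the root groups $U_\alpha$ with $\alpha\geqslant0$ on $C$. Limits of cocharacters are taken as $t\to\infty$.

\section{Compactifications of groups and of buildings}
\label{s-1}

In this section we define the spaces to be compared and prove the two general facts we need about $\Bbar_\Sigma$.

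\medskip

Varieties are geometrically integral. A \emph{linear chart} of a $G$-variety is a $G$-stable open subset with an equivariant immersion in the space $\PP(M)$ of lines in a finite-dimensional $G$-module $M$. The variety is \emph{locally linear} if it is covered by linear charts. By Sumihiro's theorem, every normal $G$-variety is locally linear \cite[Th.~2.5 and 3.8]{Su} (see also \cite{Bri}). A locally linear variety is covered by $S$-stable affine open subsets, namely the non-vanishing loci of the $S$-eigenvectors in the ideal of the boundary of a chart. An \emph{equivariant compactification} of $G$ is a complete locally linear $G\times G$-variety containing $G$ as an open orbit, the action being $(g,h)\cdot p=hpg^{-1}$. All our results hold in this generality.

\medskip

A subset of $G(k)$ is \emph{bounded} if every regular function is bounded on it; equivalently, its orbits in $\Bb$ are bounded. We choose an origin in $A$ and view characters of $S$ as functions on $A$. We use the following facts from \cite[6.1, 6.2, 6.4.9, 7.1.8, 7.3, 7.4, 7.6]{BT}.
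\begin{itemize}
\item[(B1)] The points of $A$ fixed by $u\in U_\alpha(k)\setminus\{1\}$ form a half-space $A_u=\{\alpha\geqslant c(u)\}$. One can write $u=u'mu''$, where $u',u''\in U_{-\alpha}(k)$ fix $\{\alpha\leqslant c(u)\}$ and $m\in N$ acts as the reflection in $\{\alpha=c(u)\}$. We put $c(1)=-\infty$.
\item[(B2)] Let $U_{\alpha,a}$ be the stabilizer of $a\in A$ in $U_\alpha(k)$. The product $U_{C,a}$ of the $U_{\alpha,a}$, over the non-divisible roots of $U_C$, does not depend on the order of the factors. The stabilizer of $a$ in $G(k)$ is $G(k)_a=N_aU_{-C,a}U_{C,a}$. It is open and bounded, and $\Bb=G(k)_aA$.
\item[(B3)] Let $L\supset Z$ be a Levi subgroup, put $N_L=N\cap L(k)$, and let $U_{L,a}$ be generated by the $U_{\alpha,a}$ with $\alpha$ a root of $L$. For $a,b\in A$ one has the Iwasawa and Bruhat decompositions
$L(k)=U_{L,a}N_L(L\cap U_C)(k)=U_{L,a}N_LU_{L,b}$.
\end{itemize}

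Fans in $V$ are complete and rational. We allow all cones to contain a common linear subspace, and call the fan \emph{pointed} if $\{0\}$ is a cone. Let $\sigma^\vee$ be the monoid of characters which are $\leqslant0$ on $\sigma$. The sets $\mathrm{Hom}(\sigma^\vee,\R_{\geqslant0})$, to which $A$ maps by $a\mapsto(\chi\mapsto e^{\chi(a)})$, glue to a compact space
\[\Abar=\Abar_\Sigma=\bigsqcup_{\sigma\in\Sigma}A/\langle\sigma\rangle .\]
This is the skeleton of the analytic toric variety of $\Sigma$ (see \cite{Pay}). Translations act continuously on it. If $v$ is in the relative interior of $\sigma$, then $a+tv$ tends to the class of $a$ in $A/\langle\sigma\rangle$.

Assume that $\Sigma$ is $W$-invariant, so that $N$ acts on $\Abar$. We glue in the manner of \cite{La1,Wer}. For $\xi\in\Abar$, let $\Gamma_\xi\subset G(k)$ be generated by the stabilizer of $\xi$ in $N$ and by the elements $u$ of root groups such that $\xi$ is in the closure of $A_u$. Then $n\Gamma_\xi n^{-1}=\Gamma_{n\xi}$ for $n\in N$. We define $\Bbar_\Sigma$ as the quotient of $G(k)\times\Abar$ in which $(g,\xi)$ and $(h,\eta)$ are identified when
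\[\eta=n\xi\quad\text{and}\quad g^{-1}hn\in\Gamma_\xi\quad\text{for some }n\in N.\]
The class of $(g,\xi)$ is written $g\xi$. If $\xi\in A/\langle\sigma\rangle$, we say that it has \emph{type} $\sigma$; this cone is defined up to $W$. There is a natural map $\Bb\to\Bbar_\Sigma$. It is injective if $\Sigma$ is pointed, since the same gluing then defines $\Bb$ from $A$.

The next lemma is a mixed Bruhat decomposition. Compare \cite[Prop.~4.20]{RTW1} for the Satake-Berkovich fans, and \cite{Char} for a geometric version.

\begin{Lemma}\label{lem-bruhat}
{\rm (i)} For all $\xi,\eta\in\Abar$ we have $G(k)=\Gamma_\xi N\Gamma_\eta$.

{\rm (ii)} For $x\in A$, the set $\Bbar_\Sigma$ is the union of the $U_{C,x}\Abar$, where $C$ runs over the Weyl chambers.
\end{Lemma}

\begin{proof}
For $a\in A$ and $v\in V$, let $H(a,v)$ be generated by the elements of root groups which fix $a+tv$ for large $t$. It is contained in $\Gamma_\xi$ for $\xi=\lim(a+tv)$. Let $Q=LR$ be the Levi decomposition of the parabolic subgroup whose roots are those with $\alpha(v)\geqslant0$. Then $H=H(a,v)$ contains $R(k)$ and $U_{L,a}$. Define $H'$ and $Q'=L'R'$ in the same way from a pair $(b,v')$. We claim that $G(k)=HNH'$.

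Choose $C$ with $U_C\subset Q'$. We have $G(k)=Q(k)NU_C(k)$. For $n\in N$, the Iwasawa decomposition of $L$ relative to $nU_Cn^{-1}$ gives $Q(k)n\subset HNU_C(k)$. Hence $G(k)=HNQ'(k)=HNL'(k)R'(k)$. Since $n^{-1}Hn=H(n^{-1}a,n^{-1}v)$ and $(a,v)$ is arbitrary, it suffices to prove $L'(k)\subset HNH'$.

Put $L''=L\cap L'$. By the Iwasawa decomposition of $L'$ relative to a chamber containing $v$, an element of $L'(k)$ has the form $r\,l\,n'h'$ with $r\in R(k)$, $l\in L''(k)$, $n'\in N_{L'}$ and $h'\in H'$. Write $l=l_1n''l_2$ with $l_1\in U_{L'',a}$, $n''\in N$ and $l_2\in U_{L'',n'b}$. Then $rl_1\in H$ and $n'^{-1}l_2n'\in U_{L',b}\subset H'$. This proves the claim, hence (i).

Taking $(a,v)=(x,0)$, we see that every point of $\Bbar_\Sigma$ is $g\eta$ with $g\in G(k)_x$ and $\eta\in\Abar$. Choose $C$ such that $\eta$ is in the closure of $x+C$, and write $g=nu_-u_+$ by (B2). Then $u_+\in\Gamma_\eta$, so $g\eta=(nu_-n^{-1})(n\eta)$. This gives (ii).
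\end{proof}

Call a bounded pseudo-metric $\delta$ on $\Bbar_\Sigma$ \emph{admissible} if, for every bounded $K\subset G(k)$, the maps
\[\Abar\to(\Bbar_\Sigma,\delta),\qquad\eta\mapsto g\eta\qquad(g\in K)\]
are equicontinuous. In that case $\sup_{g\in K}\delta(g\,\cdot,g\,\cdot)$ is admissible too. The \emph{cone topology} is the topology defined by all admissible pseudo-metrics. The group $G(k)$ acts by homeomorphisms, and the image of $\Bb$ is dense.

\begin{Lemma}\label{lem-topology}
{\rm (i)} The cone topology is coarser than the quotient topology of $G(k)\times\Abar$.

{\rm (ii)} If $\Sigma$ is pointed, it induces the metric topology on $\Bb$, and closed balls of $\Bb$ are closed in $\Bbar_\Sigma$.

{\rm (iii)} For a product of two groups and a product of two fans, $\Bbar_{\Sigma_1\times\Sigma_2}=\Bbar_{\Sigma_1}\times\Bbar_{\Sigma_2}$ as topological spaces.
\end{Lemma}

\begin{proof}
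(i) Let $g_i\to g$ and $\eta_i\to\eta$. Any $a\in A$ satisfies $g_ia=ga$ eventually, and then $\delta(g_i\eta_i,g\eta)\leqslant\delta(g_i\eta_i,g_ia)+\delta(ga,g\eta)$. By equicontinuity this is eventually small if $a$ is close to $\eta$.

(ii) Suppose that $\dist(y_i,a)\to0$ with $a\in A$. Write $y_i=g_ia_i$ with $g_i\in G(k)_a$ and $a_i\in A$. Then $a_i\to a$, so $\delta(y_i,a)=\delta(g_ia_i,g_ia)\to0$. Conversely, let $b\in\Bb$ and $r>0$, and extend $f=\min(\dist(b,\cdot),r)$ by the value $r$ outside $\Bb$. For $g$ in a bounded set, the functions $\eta\mapsto f(g\eta)$ are $1$-Lipschitz on $A$ and equal to $r$ outside a fixed compact subset of $A$. So $|f(y)-f(y')|$ is admissible and $f$ is continuous.

(iii) The sets agree since $\Gamma_{(\xi_1,\xi_2)}=\Gamma_{\xi_1}\times\Gamma_{\xi_2}$. Admissible pseudo-metrics on a factor pull back to admissible ones. If $\delta$ is admissible on the product, then $\delta_1(y,y')=\sup_z\delta((y,z),(y',z))$ is admissible, by Lemma \ref{lem-bruhat}(ii) and compactness of the compactified apartments. With $\delta_2$ defined similarly, we have $\delta\leqslant\delta_1+\delta_2$.
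\end{proof}

From now on, families $(y_i)$ are indexed by a set equipped with an ultrafilter. Limits and the words ``almost all'' refer to this ultrafilter.

\section{Construction of the embedding map}
\label{s-2}

We first recall the definition of $\Theta$ from \cite[Section 2]{RTW1}. Fix a large algebraically closed non-archimedean extension $\Omega$ of $k$ with $|\Omega^\times|=\R_{>0}$. By functoriality, $\Bb$ embeds equivariantly in $\Bb(G,\Omega)$, and $A$ lies in the apartment of a maximal torus containing $S$. An element $s\in S(\Omega)$ acts on $A$ by the translation $\nu(s)$ given by $\chi(\nu(s))=\log|\chi(s)|$.

The group $G(\Omega)$ is transitive on $\Bb(G,\Omega)$, and each $x\in\Bb$ defines a split reductive model of $G$ over the valuation ring $\Omega^\circ$. For a non-archimedean extension $E/\Omega$, the stabilizer of $x$ in $G(E)$ is the group of $E^\circ$-points of this model. By \cite[Th.~2.1]{RTW1} it is also $G_x(E)$, for a $k$-affinoid subgroup $G_x\subset G^\an$. Thus \emph{whether an element of $G(E)$ fixes $x$ depends only on its image in $G^\an$}. (To pass from $G_\ad$ to $G$ in this assertion, add the conditions $|\chi|=1$ for the characters $\chi$ of $G_\Omega$.)

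Let $\vartheta_E(x)\in G_E^\an$ be the Gauss point of the model. For $g\in G(\Omega)$ with $gx=y$, put $\Theta_E(x,y)=g\vartheta_E(x)$. Then $\Theta(x,y)$ is the image of this point in $G^\an$. It lies over the generic point of $G$, and $\Theta(gx,hy)=h\Theta(x,y)g^{-1}$ for $g,h\in G(k)$. If $E$ is algebraically closed and $f\in E[G]$, we have
\begin{equation}\label{eq-theta}
|f|(\Theta_E(x,y))=\max\{|f(g)| : g\in G(E),\ gx=y\}.
\end{equation}

Now let $X$ be a $G$-variety, $p\in X^\an$ and $v\in V$. We denote by $v*p$ the image of the norm $\sum c_\chi\chi\mapsto\max|c_\chi|e^{\chi(v)}$ under the orbit map $S_{\mathcal H(p)}\to X$ of $p$. This is a case of Berkovich's $*$-product \cite[5.2]{Ber}. On an $S$-stable affine open subset containing $p$, write $f=\sum f_\chi$ with $f_\chi(sq)=\chi(s)f_\chi(q)$. Then
\begin{equation}\label{eq-star}
|f|(v*p)=\max_\chi|f_\chi(p)|\,e^{\chi(v)}.
\end{equation}
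Borrowing a word from \cite{La2}, we call a map $\phi:\Bb\to X^\an$ \emph{toral} if it is $G(k)$-equivariant and
\[\phi(a+v)=v*\phi(a)\qquad(a\in A,\ v\in V).\]

The set of elements $g$ in (\ref{eq-theta}) is stable under $S(E^\circ)$ on the left if $y\in A$, and on the right if $x\in A$. Moreover, the maximum of a Laurent polynomial on $S(E^\circ)$ is its Gauss norm. So the following maps are toral:
\begin{itemize}
\item the map $\Theta(x,\cdot)$, for the left action of $G$ on an equivariant compactification;
\item the map $\Theta$ on the building $\Bb\times\Bb$ of $G\times G$, for the two-sided action;
\item the composition of $\Theta_E(x,\cdot)$ with the orbit map $G_E\to X$ of a point of $X(E)$, for any $G$-variety $X$.
\end{itemize}

The main result of this section is the following.

\begin{Prop}\label{prop-main}
Let $X$ be a complete locally linear $G$-variety and $\phi:\Bb\to X^\an$ a toral map. Let $\Sigma$ be the fan of the normalized closure of the $S$-orbit of $\phi(a)$, where $a\in A$. Then $\Sigma$ is $W$-invariant and independent of $a$, and $\phi$ extends uniquely to a continuous $G(k)$-equivariant injection
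\[\phibar:\Bbar_\Sigma\to X^\an.\]
If $k$ is locally compact, the cone topology is the quotient topology, and $\phibar$ is a homeomorphism onto the closure of $\phi(\Bb)$.
\end{Prop}

The proof rests on two lemmas, for which we keep these hypotheses. The first one treats the apartment.

\begin{Lemma}\label{lem-apartment}
The fan $\Sigma$ is $W$-invariant and independent of $a$. Moreover:
\begin{itemize}
\item[{\rm (i)}] the map $\phi|_A$ extends to a continuous $N$-equivariant injection $\phibar:\Abar\to X^\an$;
\item[{\rm (ii)}] if $\lambda$ is a cocharacter in the relative interior of $\sigma\in\Sigma$, then $\lim\lambda(t)\phi(a)$ and all points of $\phibar(A/\langle\sigma\rangle)$ lie over one point $z_\sigma$ of the scheme $X$, and $z_\sigma$ determines $\sigma$.
\end{itemize}
\end{Lemma}

\begin{proof}
Take $a$ as the origin, and put $p=\phi(a)$ and $F=\mathcal H(p)$. For an $S$-stable affine open subset $Y$ containing $p$, let $\Lambda_Y$ be the monoid of characters $\chi$ such that $f_\chi(p)\neq0$ for some $f\in k[Y]$. It is finitely generated, and the closure of the orbit of $p$ in $Y_F$ is $\mathrm{Spec}\,F[\Lambda_Y]$. So the normalized orbit closure is a complete toric variety, in which the preimage of $Y$ is the affine chart of the cone
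\[\sigma_Y=\{v\in V:\chi(v)\leqslant0\text{ for all }\chi\in\Lambda_Y\}.\]
By definition, $\Sigma$ consists of these cones and their faces. It depends only on the point of the scheme $X$ under $p$. By (\ref{eq-star}) this point is the same for all $a\in A$, so it is fixed by $N$. Hence $\Sigma$ is independent of $a$ and $W$-invariant.

Let $\phibar$ be the map from the skeleton $\Abar$ of this toric variety to $X^\an$. It is continuous and extends $\phi|_A$, so it is $N$-equivariant by density. The preimage of $Y^\an$ is $\mathrm{Hom}(\sigma_Y^\vee,\R_{\geqslant0})$, and on this set
\[|f|(\phibar(\eta))=\max_{\chi\in\Lambda_Y}|f_\chi(p)|\,\eta(\chi).\]
Thus $\phibar(\eta)$ determines $\eta$ on $\Lambda_Y$. Every element of $\sigma_Y^\vee$ has a positive multiple in $\Lambda_Y$, so $\phibar$ is injective.

Let $\sigma$ be a face of $\sigma_Y$ and $\eta\in A/\langle\sigma\rangle$. The kernel of the seminorm $\phibar(\eta)$ consists of the $f$ with $f_\chi(p)=0$ for all $\chi\in\sigma^\perp$. This ideal determines $\Lambda_Y\cap\sigma^\perp$, hence $\sigma$. The value of $f$ at $\lim\lambda(t)p$ is $\sum_{\chi\in\sigma^\perp}f_\chi(p)$. Since $p=0*p$, it has absolute value $\max_{\chi\in\sigma^\perp}|f_\chi(p)|$. This proves (ii).
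\end{proof}

Let $X'\subset\PP(M)$ be a linear chart and put $\mathcal R_d=\mathrm{Sym}^dM^*$. A point of $\PP(M)^\an$ is represented by a multiplicative seminorm on homogeneous polynomials which is non-zero on $\mathcal R_1$. This seminorm is unique up to a factor $c^d$ on $\mathcal R_d$.

Suppose that $\phibar(\xi)\in X'^\an$, and choose an $S$-eigenvector $h\in\mathcal R_1$ not vanishing at this point. For $\eta\in\Abar$ near $\xi$, we represent $\phibar(\eta)$ by the seminorm $\|\cdot\|_\eta$ with $\|h\|_\eta=1$. Fix such a point $a$ in $A$. By (\ref{eq-star}) and continuity, there are continuous functions $c_{\chi,d}\geqslant0$ such that
\begin{equation}\label{eq-diagonal}
\|f\|_\eta=\max_\chi\|f_\chi\|_\eta=\max_\chi c_{\chi,d}(\eta)\,\|f_\chi\|_a\qquad(f\in\mathcal R_d).
\end{equation}

\begin{Lemma}\label{lem-limit}
Let $(g_i)$ be a bounded family in $G(k)$ and let $\eta_i\to\xi$ in $\Abar$. Then $\lim g_i\phibar(\eta_i)$ lies in $X'^\an$ and is represented by $f\mapsto\lim\|f\circ g_i\|_\xi$. In particular, it equals $\lim g_i\phibar(\xi)$.
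\end{Lemma}

\begin{proof}
By (\ref{eq-diagonal}), $\|\cdot\|_{\eta_i}$ converges to $\|\cdot\|_\xi$ uniformly on bounded subsets of $\mathcal R_d$. Hence $\|f\circ g_i\|_{\eta_i}$ and $\|f\circ g_i\|_\xi$ have the same limit $\|f\|'$, and $\|\cdot\|'$ is a multiplicative seminorm.

Let $J\subset\mathcal R_d$ be a $G(k)$-stable subspace with basis $(f_j)$, and let $f\in J$ satisfy $\|f\|_\xi\neq0$. The coordinates of $f\circ g_i^{-1}$ are bounded, so $\|f\|_\xi\leqslant c\max_j\|f_j\circ g_i\|_\xi$ for a constant $c$. Thus $\|\cdot\|'$ is non-zero on $J$. Taking $J=\mathcal R_1$ shows that $\|\cdot\|'$ defines a point of $\PP(M)^\an$, which is the limit of the $g_i\phibar(\eta_i)$. Taking for $J$ a suitable homogeneous part of the ideal of $\overline{X'}\setminus X'$ shows that this point lies in $X'^\an$. It is therefore also the limit in $X^\an$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
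1) Existence. An element $u$ of a root group fixes $\phi(A_u)$ pointwise, hence also its closure. So $\Gamma_\xi$ fixes $\phibar(\xi)$, and $\phibar(g\xi)=g\phibar(\xi)$ is a well-defined equivariant map. Uniqueness follows from the density of $\Bb$.

2) Injectivity. Suppose that $g\phibar(\xi)=h\phibar(\eta)$. By Lemma \ref{lem-bruhat} we can write $g^{-1}h=\gamma n\gamma'$ with $\gamma\in\Gamma_\xi$, $n\in N$ and $\gamma'\in\Gamma_\eta$. Then $\phibar(\xi)=\phibar(n\eta)$, so $\xi=n\eta$ by Lemma \ref{lem-apartment}. Hence $h\eta=g\gamma\xi=g\xi$.

3) Continuity. Let $F$ be a continuous real function on the compact space $X^\an$. The last assertion of Lemma \ref{lem-limit} says that the pseudo-metric
\begin{equation}\label{eq-admissible}
\delta_F(y,y')=|F(\phibar(y))-F(\phibar(y'))|
\end{equation}
is admissible. So $\phibar$ is continuous.

4) Local fields. If $k$ is locally compact, then $G(k)_x\times\Abar$ is compact, and it maps onto $\Bbar_\Sigma$. So the quotient topology is quasi-compact. The cone topology is coarser, and $X^\an$ is Hausdorff. Hence the two topologies agree and $\phibar$ is a closed embedding.
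\end{proof}

\section{Analytic strata in boundary orbits}
\label{s-3}

We now compute the fans of the three kinds of toral maps listed above. Until Proposition \ref{prop-simple}, $X$ is an equivariant compactification of $G$ and $\Sigma$ is the fan of the normalized closure of $S$, which is pointed. For a cocharacter $\lambda$ in the relative interior of $\sigma$, put $e_\sigma=e_\lambda=\lim\lambda(t)$. This point commutes with the centralizer of $\lambda$, and $ne_\sigma n^{-1}=e_{n\sigma}$ for $n\in N$. Writing $u\lambda(t)=\lambda(t)\cdot\lambda(t)^{-1}u\lambda(t)$, and similarly on the other side, we get
\begin{equation}\label{eq-fix}
U_\alpha e_\sigma=e_\sigma=e_\sigma U_{-\alpha}\qquad\text{if }\alpha(\lambda)>0.
\end{equation}

\begin{Prop}\label{prop-orbits}
For $x\in\Bb$, the fan of the toral map $\Theta(x,\cdot)$ is $\Sigma$. Its extension $\Thbar(x,\cdot)$ sends a point of $\Bbar_\Sigma$ into $(Ge_\sigma G)^\an$ if and only if this point has type $\sigma$.
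\end{Prop}

\begin{proof}
The point $\Theta(x,a)$ lies over the generic point $\gamma$ of $G$. The closure of $S\gamma$ is the right translate by $\gamma$ of the closure of $S$, so the fan is $\Sigma$. The point $z_\sigma$ of Lemma \ref{lem-apartment} is the generic point of $e_\sigma G$. Hence points of type $\sigma$ are sent into $(Ge_\sigma G)^\an$. By the same lemma, and by symmetry,
\begin{equation}\label{eq-determine}
\text{each of the closed sets }\overline{e_\sigma G}\text{ and }\overline{Ge_\sigma}\text{ determines }\sigma.
\end{equation}

It remains to show that $Ge_\sigma G=Ge_{\sigma'}G$ implies $\sigma'\in W\sigma$. Write $e_{\sigma'}G=ge_\sigma G$ with $g\in G(\overline k)$. Let $Q_\sigma\subset G_{\overline k}$ be the reduced stabilizer of $e_\sigma G$. By (\ref{eq-fix}) it contains a parabolic $k$-subgroup containing $S$. So it is parabolic and, being Galois-stable, it is defined over $k$. We have $Q_{\sigma'}=gQ_\sigma g^{-1}$. Parabolic $k$-subgroups which contain $S$ and are conjugate over $\overline k$ are conjugate under $N$ \cite[\S\S4--5]{BoT}. Since $Q_\sigma$ is its own normalizer, we may take $g\in N$. Then $e_{\sigma'}G=e_{g\sigma}G$, so $\sigma'=g\sigma$ by (\ref{eq-determine}).
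\end{proof}

We turn to two variables. Fix a Weyl chamber $C$, denote by $v^+$ the $W$-conjugate of $v$ lying in $C$, and put
\[\mu(v_1,v_2)=(-v_1)^++v_2^+.\]
Let $\Sigma^+$ be the set of maximal cones of $\Sigma$ whose interior meets $C$. For $\sigma\in\Sigma^+$, with stabilizer $W_\sigma\subset W$, define
\[\sigma^{(2)}=\{(v_1,v_2)\in V\times V:\ -v_1,\,v_2\in W_\sigma C,\ \ \mu(v_1,v_2)\in\sigma\}.\]

\begin{Prop}\label{prop-double}
Let $\Sigma^{(2)}$ be the fan of the toral map $\Theta:\Bb\times\Bb\to X^\an$.
\begin{itemize}
\item[{\rm (i)}] Its maximal cones are the $W\times W$-translates of the $\sigma^{(2)}$, for $\sigma\in\Sigma^+$.
\item[{\rm (ii)}] If a cocharacter $(v_1,v_2)$ lies in the relative interior of a cone of $\Sigma^{(2)}$, then the points of that type are sent into $(Ge_{\mu(v_1,v_2)}G)^\an$.
\item[{\rm (iii)}] If $C$ lies in a cone of $\Sigma$, then $\Sigma^{(2)}=(-\Sigma)\times\Sigma$. Otherwise $\Theta$ has no continuous extension to $\Bbar_{-\Sigma}\times\Bbar_\Sigma$.
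\end{itemize}
\end{Prop}

Note that $\Sigma^{(2)}$ is not pointed when the centre of $G$ is isotropic, since $\Theta$ is invariant under diagonal central translations.

\begin{proof}
Let $\gamma$ be the generic point of $G$. Given cocharacters $v_1$ and $v_2$, write $-v_1=w_1\lambda_1$ and $v_2=w_2\lambda_2$ with $\lambda_j\in C$, and lift $w_j\in W$ to $n_j\in N$. Using a translate of the big cell, write $\gamma=n_2u_-zu_+n_1^{-1}$, where $u_\pm\in U_{\pm C}$ and $z$ is the generic point of $Z$. Then
\[v_2(t)\,\gamma\,v_1(t)^{-1}=n_2\,\bigl[\lambda_2(t)u_-\lambda_2(t)^{-1}\bigr]\,z\,(\lambda_1+\lambda_2)(t)\,\bigl[\lambda_1(t)^{-1}u_+\lambda_1(t)\bigr]\,n_1^{-1}.\]
Both brackets converge in $G$. So the limit lies in $Ge_{\lambda_1+\lambda_2}G$, and (ii) follows from Lemma \ref{lem-apartment}.

If $\lambda_1$ and $\lambda_2$ are regular, the brackets tend to $1$. If moreover $\lambda_1+\lambda_2$ is interior to $\sigma\in\Sigma^+$, the limit is the generic point of $n_2Ze_\sigma n_1^{-1}$. The cones
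\[D(\sigma,w_1,w_2)=\{(v_1,v_2):-v_1\in w_1C,\ v_2\in w_2C,\ \mu(v_1,v_2)\in\sigma\}\qquad(\sigma\in\Sigma^+)\]
have non-empty interior and cover $V\times V$. By Lemma \ref{lem-apartment}, each maximal cone of $\Sigma^{(2)}$ is the union of all those which give one closed set $\overline{n_2Ze_\sigma n_1^{-1}}$. We must decide when two such sets coincide.

A reflection whose wall meets the interior of $\sigma$ belongs to $W_\sigma$. If this interior meets both $C$ and $w^{-1}C$, a generic segment inside it shows that $w$ is a product of such reflections. It follows that these reflections generate $W_\sigma$, that $\sigma\subset W_\sigma C$, and that distinct elements of $\Sigma^+$ are not $W$-conjugate. For such a reflection $s_\alpha$, the root $\alpha$ takes both signs in the interior of $\sigma$. By (\ref{eq-fix}), both $U_\alpha$ and $U_{-\alpha}$ then fix $e_\sigma$ on both sides, and so does a representative of $s_\alpha$. Therefore $n_2Ze_\sigma n_1^{-1}$ depends only on $\sigma$ and on the cosets $w_1W_\sigma$ and $w_2W_\sigma$.

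Conversely, multiplying this set by $G$ on the right gives $e_{w_2\sigma}G$, and multiplying it on the left gives $Ge_{w_1\sigma}$. By (\ref{eq-determine}), its closure determines $w_1\sigma$ and $w_2\sigma$, hence $\sigma$ and the two cosets. This proves (i).

If $C\subset\sigma$, then $\Sigma^+=\{\sigma\}$ and $\sigma=W_\sigma C$, so $\sigma^{(2)}=(-\sigma)\times\sigma$. If no cone contains $C$, choose distinct $\sigma,\sigma'\in\Sigma^+$, and regular cocharacters $\lambda,\lambda'\in C$ interior to $\sigma$ and $\sigma'$ respectively. For a large integer $l$, the vectors $(-l\lambda,\lambda')$ and $(-\lambda,l\lambda')$ are interior to $\sigma^{(2)}$ and $\sigma'^{(2)}$ respectively. So $\Theta$ has different limits along rays with these two directions. But both vectors are interior to $(-\sigma)\times\sigma'$, so the two rays have the same limit in $\Bbar_{-\Sigma}\times\Bbar_\Sigma$.
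\end{proof}

Finally, let $G$ be semisimple and let $\tau$ be a Galois-stable type of parabolic subgroups. Recall that $\vartheta_\tau(y)\in\mathrm{Par}_\tau(G)^\an$ is the image of $\vartheta_\Omega(y)$ under the orbit map of a parabolic subgroup of type $\tau$ over $\Omega$, and that it does not depend on this subgroup \cite[Lemma 2.13]{RTW1}. As $\Theta_\Omega(x,y)$ is a right translate of $\vartheta_\Omega(y)$, the map $\vartheta_\tau$ is a toral map of the third kind. The Satake-Berkovich compactification of type $\tau$ is the union of the $G(k)$-translates of the closure of $\vartheta_\tau(A)$, with the quotient topology. By Proposition \ref{prop-main} it is $\Bbar_{\Sigma_\tau}$, where $\Sigma_\tau$ is the fan of $\vartheta_\tau$. When $k$ is not locally compact we give it the cone topology instead. By Lemma \ref{lem-topology}(i), this only strengthens our continuity statements.

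\begin{Prop}\label{prop-simple}
Let $G$ be semisimple and let $X$ be a complete locally linear $G$-variety. Assume that $X_{\overline k}$ has a unique closed orbit, and let $\tau$ be the type of its reduced stabilizers. Then every toral map $\phi$ such that $\phi(A)$ lies over the generic point of $X$ has fan $\Sigma_\tau$. For the type of Borel subgroups, $\Sigma_\tau$ is the Weyl fan.
\end{Prop}

\begin{proof}
A linear chart meeting the closed orbit is all of $X$. So $X\subset\PP(M)$, and we may assume that $X$ spans $M$. The limit of the generic point under a cocharacter $\lambda$ is its projection to the weight spaces on which $\lambda$ is maximal. Hence the fan of $\phi$ is the normal fan of the convex hull of the $S$-weights of $M$. This is the trace on $V$ of the normal fan of the weight polytope $\Pi$ of a maximal torus $T\supset S$ over $\overline k$.

Choose a Borel subgroup containing $T$. Every vertex of $\Pi$ is conjugate, under the absolute Weyl group, to a vertex $\varpi$ which is the only weight maximizing some regular dominant cocharacter. The projection of a general point of $X$ to $\PP(M_\varpi)$ lies in $X$ and is fixed by the Borel subgroup. It is therefore the unique fixed point on the closed orbit. So $\Pi$ is the convex hull of the orbit of a single weight $\varpi$.

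A simple reflection $s_\alpha$ fixes $\varpi$ exactly when $U_{-\alpha}$ fixes this point. Thus the stabilizer of $\varpi$ is the standard parabolic subgroup $W_\tau$ of the absolute Weyl group. The maximal cones of the normal fan of $\Pi$ are then the translates of the union of the $W_\tau$-conjugates of the dominant chamber. This fan depends only on $\tau$, and the argument applies in particular to $\vartheta_\tau$. If $W_\tau$ is trivial we get the absolute Weyl fan, whose trace on $V$ is the Weyl fan of $\Phi$.
\end{proof}

\section{Equivariant comparison}
\label{s-4}

Let $X$ again be an equivariant compactification of $G$, with fan $\Sigma$. We can now prove the first part of the main theorem, over an arbitrary complete field.

\begin{Thm}\label{thm-comparison}
\begin{itemize}
\item[{\rm (i)}] For every $x\in\Bb$, the map $\Thbar(x,\cdot):\Bbar_\Sigma\to X^\an$ is a homeomorphism onto its image.
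\item[{\rm (ii)}] This image is closed if and only if $k$ is locally compact or $G_\ad$ is anisotropic.
\item[{\rm (iii)}] The map $\Thbar:\Bb\times\Bbar_\Sigma\to X^\an$ is continuous and $G(k)\times G(k)$-equivariant.
\end{itemize}
\end{Thm}

By equivariance of $\Theta$ we may assume that $x\in A$. Put $\phi=\Theta(x,\cdot)$. For two families in $\Bbar_\Sigma$, write
\begin{itemize}
\item $y_i\approx y_i'$ if $\delta(y_i,y_i')\to0$ for every admissible $\delta$;
\item $y_i\sim y_i'$ if $\lim\phibar(g_iy_i)=\lim\phibar(g_iy_i')$ for every bounded family $(g_i)$ in $G(k)$.
\end{itemize}
Both are equivalence relations, and both are preserved under translation by bounded families. Families in $\Abar$ with the same limit are related by $\approx$. Since the pseudo-metrics (\ref{eq-admissible}) are admissible, $\approx$ implies $\sim$. For $\xi\in\Abar$ we are going to prove the implications
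\[\phibar(y_i)\to\phibar(\xi)\quad\Longrightarrow\quad y_i\sim\xi\quad\Longrightarrow\quad y_i\approx\xi.\]
Only the first uses the right action of $G$ on $X$.

\begin{Lemma}\label{lem-rigid}
If $\xi\in\Abar$ and $\phibar(y_i)\to\phibar(\xi)$, then $y_i\sim\xi$.
\end{Lemma}

\begin{proof}
For a non-archimedean extension $E/\Omega$ and $p\in X(E)$, let $\langle p\rangle\in X^\an$ be the image of $\vartheta_E(x)$ under $\gamma\mapsto p\gamma$. It does not change if we enlarge $E$, or if we multiply $p$ on the right by an element of $G_x(E)$. Moreover, it depends only on the image of $p$ in $X_\Omega^\an$, and it does so continuously. Indeed, $\vartheta_E(x)$ is the Gauss point for coordinates $t_1,\dots,t_r$ on a big cell defined over $\Omega$. So the point of $(X\times G)_\Omega^\an$ defined by $p$ and $\vartheta_E(x)$ is given locally by $\sum f_It^I\mapsto\max|f_I(p)|$.

For $g\in G(k)$ and $s\in S(\Omega)$ we have $\phi(gsx)=\langle gs\rangle$. Passing to the limit along a cocharacter, we get
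\[\phibar(g\eta)=\langle gse_\sigma\rangle\qquad\text{if }\eta\text{ is the class of }sx\text{ in }A/\langle\sigma\rangle.\]
So there are points $p_i\in X(\Omega)$ and $q=s_0e_\sigma$, with $s_0\in S(\Omega)$, such that $\phibar(gy_i)=\langle gp_i\rangle$ and $\phibar(g\xi)=\langle gq\rangle$ for all $g\in G(k)$.

Let $(g_i)$ be bounded. The points $(g_i,p_i)$ stay in a compact subset of $(G\times X)_\Omega^\an$. Represent their limit by $(g,p)\in G(E)\times X(E)$. By continuity,
\[\langle p\rangle=\langle q\rangle,\qquad\lim\phibar(g_iy_i)=\langle gp\rangle,\qquad\lim\phibar(g_i\xi)=\langle gq\rangle.\]
It is therefore enough to show that $p\in qG_x(E)$ after enlarging $E$.

Enlarge $E$ so that $\langle p\rangle$ is the image of $p\gamma_1\in X(E)$ with $\gamma_1\in G_x(E)$. Let $\theta\in(S\times G)^\an$ be the point defined by $(s_0,\vartheta_\Omega(x))$. Its image under the $k$-morphism $(s,\gamma)\mapsto se_\sigma\gamma$ is $\langle q\rangle=\langle p\rangle$. So $E$ and $\mathcal H(\theta)$ are both extensions of $\mathcal H(\langle q\rangle)$, and they embed in a common one. Enlarging $E$ once more, we obtain
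\[p\gamma_1=se_\sigma\gamma_2\]
with $(s,\gamma_2)\in S(E)\times G(E)$ lying over $\theta$. Then $|\chi(s)|=|\chi(s_0)|$ for all $\chi\in X^*(S)$, so $s_0^{-1}s$ fixes $x$. The element $\gamma_2$ fixes $x$ too, because this property depends only on its image in $G^\an$. As $S$ commutes with $e_\sigma$, we conclude that $p=q\,(s_0^{-1}s)\gamma_2\gamma_1^{-1}\in qG_x(E)$.
\end{proof}

\begin{Lemma}\label{lem-triangular}
Let $C$ be a Weyl chamber, $(u_i)$ a bounded family in $U_C(k)$ and $\xi,\eta\in\Abar$. If $u_i\eta\sim\xi$, then $\eta=\xi$.
\end{Lemma}

\begin{proof}
We have $u_i\phibar(\eta)\to\phibar(\xi)$ and $u_i^{-1}\phibar(\xi)\to\phibar(\eta)$. A linear chart containing $\phibar(\xi)$ is open and $G$-stable, so it contains $\phibar(\eta)$. By Lemma \ref{lem-limit} there are $c,c'>0$ such that
\[\lim\|f\circ u_i\|_\eta=c^d\|f\|_\xi,\qquad\lim\|f\circ u_i^{-1}\|_\xi=c'^d\|f\|_\eta\qquad(f\in\mathcal R_d).\]
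Compare weights by means of a cocharacter interior to $C$. If $f$ is an $S$-eigenvector, then $f\circ u_i^{\pm1}-f$ is a sum of eigenvectors of smaller weight. So (\ref{eq-diagonal}) gives
\[\|f\|_\eta\leqslant c^d\|f\|_\xi,\qquad\|f\|_\xi\leqslant c'^d\|f\|_\eta.\]
In particular, the two seminorms vanish on the same eigenvectors. Take an eigenvector $f\in\mathcal R_1$ of minimal weight among those on which they do not vanish. For this $f$ both inequalities are equalities, so $cc'=1$. Hence $\|f\|_\eta=c^d\|f\|_\xi$ for all eigenvectors, and for all $f$ by (\ref{eq-diagonal}). Thus $\phibar(\eta)=\phibar(\xi)$, and $\eta=\xi$.
\end{proof}

\begin{Lemma}\label{lem-chain}
If $\xi\in\Abar$ and $y_i\sim\xi$, then $y_i\approx\xi$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem-bruhat}(ii) there is a chamber $C$ such that $y_i=u_i\eta_i$ for almost all $i$, with $u_i\in U_{C,x}$ and $\eta_i\in\Abar$. Put $\eta=\lim\eta_i$. Then $u_i\eta\approx y_i\sim\xi$, so $\eta=\xi$ by Lemma \ref{lem-triangular}. We thus know that $u_i\xi\sim\xi$, and we must show that $u_i\xi\approx\xi$.

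Choose a minimal gallery $C=C_0,\dots,C_r=-C$. Let $\alpha_j$ be the non-divisible root which is positive on $C_{j-1}$ and negative on $C_j$. By (B2), we can write $u_i=u_{i,1}\cdots u_{i,r}$ with $u_{i,j}\in U_{\alpha_j,x}$. It suffices to prove $u_{i,j}\xi\approx\xi$ for each $j$, and we do so by induction on $j$. Put
\[\alpha=\alpha_j,\qquad g_i=u_{i,j}^{-1},\qquad h_i=u_{i,j+1}\cdots u_{i,r}.\]
By induction $u_{i,1}\cdots u_{i,j-1}\xi\approx\xi\sim u_i\xi$, whence $g_i\xi\sim h_i\xi$. Let $c=\lim c(g_i)\in[-\infty,\alpha(x)]$.

Suppose first that $\xi$ lies in the closure of $\{\alpha>c\}$. Every point $a$ of this subset of $A$ is fixed by almost all $g_i$. For these indices
\[\delta(g_i\xi,\xi)\leqslant\delta(g_i\xi,g_ia)+\delta(a,\xi).\]
If $\delta$ is admissible, the right-hand side is uniformly small when $a$ is close to $\xi$. So $g_i\xi\approx\xi$, which is equivalent to $u_{i,j}\xi\approx\xi$.

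We show that the other case cannot occur. In that case $c$ is finite and $\xi$ is not in the closure of $\{\alpha\geqslant c\}$. Translations act continuously on $\Abar$, so for almost all $i$ the point $\xi$ is not in the closure of $\{\alpha\geqslant c(g_i)\}$. It then lies in the closure of the opposite half-space. Write $g_i=g_i'm_ig_i''$ as in (B1). Then $g_i''\xi=\xi$. The family $(g_i')$ is bounded, since almost all its terms fix a common point. Moreover $m_i\xi\to\rho(\xi)$, where $\rho$ is the reflection in $\{\alpha=c\}$. Therefore
\[g_i'^{-1}h_i\,\xi\sim m_i\xi\approx\rho(\xi).\]
The roots $-\alpha_j,\alpha_{j+1},\dots,\alpha_r$ are positive on $C_j$, so $(g_i'^{-1}h_i)$ is a bounded family in $U_{C_j}(k)$. Lemma \ref{lem-triangular} gives $\xi=\rho(\xi)$. But $\xi$ is in the closure of $\{\alpha\leqslant c\}$, so $\rho(\xi)$ is in the closure of $\{\alpha\geqslant c\}$. This is a contradiction.
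\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comparison}]
(i) The map $\phibar$ is continuous and injective by Proposition \ref{prop-main}. By Lemmas \ref{lem-rigid} and \ref{lem-chain}, its inverse is continuous at the points of $\phibar(\Abar)$. By equivariance, it is continuous everywhere.

\smallskip

(ii) By (i), the image is closed if and only if $\Bbar_\Sigma$ is compact. This holds for locally compact $k$ by Proposition \ref{prop-main}. It also holds when $G_\ad$ is anisotropic, since then $G(k)=N$ and $\Bbar_\Sigma=\Abar$.

Assume that neither condition is satisfied. As $k^\circ$ is complete and not compact, it contains a sequence $(t_n)$ with $|t_n-t_l|\geqslant\varepsilon>0$ for $n\neq l$. Choose a root $\alpha$ with $2\alpha\notin\Phi$, and a line $u:\mathbb G_a\to U_\alpha$ in this vector group. Conjugating by $S(\Omega)$ shows that $c(u(t))=c(u(1))+\log|t|$. Pick $b\in A$ with $\alpha(b)<c(u(1))+\log\varepsilon$. The points $y_n=u(t_n)b$ form a bounded subset of $\Bb$. By (B1), for $n\neq l$,
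\[\dist(y_n,y_l)=\dist(u(t_n-t_l)b,b)=2\,\dist(b,A_{u(t_n-t_l)}),\]
and this is bounded below by a positive constant. By Lemma \ref{lem-topology}(ii), the $y_n$ form an infinite closed discrete subset of $\Bbar_\Sigma$. So this space is not compact.

\smallskip

(iii) Equivariance follows from the uniqueness in Proposition \ref{prop-main}. Let $(x_i,y_i)\to(x,y)$ with $x\in A$. Write $x_i=g_i(x+v_i)$ and $y_i=h_i\eta_i$, with $g_i,h_i\in G(k)_x$, $v_i\to0$ and $\eta_i\in\Abar$. By Lemma \ref{lem-apartment} for $G\times G$, the map $\Theta$ extends to a homeomorphism $\psi$ from $\overline{A\times A}_{\Sigma^{(2)}}$ onto the closure of $\Theta(A\times A)$. So $\Thbar(x,\eta_i)=\psi(\zeta_i)$ for some $\zeta_i$. Approximating $\eta_i$ by points of $A$, we get $\Thbar(x+v_i,\eta_i)=\psi(\zeta_i+(v_i,0))$.

The families $\zeta_i$ and $\zeta_i+(v_i,0)$ have the same limit. We translate their images by $(g_i,h_i)$ and apply Lemma \ref{lem-limit} to $G\times G$. This gives $\lim\Thbar(x_i,y_i)=\lim\Thbar(x,y_i)=\Thbar(x,y)$.
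\end{proof}

We can now complete the proof of the theorem of the introduction. Part (iii) is Proposition \ref{prop-main} for $G\times G$, combined with Proposition \ref{prop-double} and Lemma \ref{lem-topology}(iii).

For part (iv), recall that the closure of a maximal torus in $\overline G$ is the toric variety of the absolute Weyl fan \cite{DCP,Str}; see \cite{Ch1} for the descent of $\overline G$ to $k$. So $\Sigma=-\Sigma$ is the Weyl fan, and $\Bbar_\Sigma=\Bbar$ by Proposition \ref{prop-simple}. Part (iii) then gives the extension to $\Bbar\times\Bbar$.

We view types of parabolic subgroups as sets of absolute simple roots. The stratum $\Bb(Q_{ss},k)$ of $\Bbar$ consists of points whose type is the Weyl cone of $Q$ \cite[Th.~4.1]{RTW1}. If $v$ is in the relative interior of this cone, then $\tau(Q)$ is the set of simple roots vanishing on $v^+$, and $\tau(Q)^{\rm opp}$ is the set of those vanishing on $(-v)^+$. For a dominant cocharacter $\lambda$, the type of the orbit of $e_\lambda$ is the set of simple roots vanishing on $\lambda$. A simple root vanishes on $(-v_1)^++v_2^+$ if and only if it vanishes on both terms. The last assertion of (iv) thus follows from Proposition \ref{prop-double}(ii).

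\begin{Remark}\label{rmk-sharp}
Three examples show that the statements cannot be improved in the obvious ways.

(a) Normality, or local linearity, cannot be dropped. The curve obtained from $\PP^1$ by identifying $0$ and $\infty$ is a complete $\mathbb G_m$-variety with open orbit $\mathbb G_m$. In it, the closure of the building $\R$ is a circle.

(b) Theorem \ref{thm-comparison}(i) fails for the quotient topology. Take $G=\mathrm{PGL}_2$ over $\mathbf C(\!(t)\!)$, and points $y_n$ at distance $1/n$ from a vertex, on pairwise distinct edges. They form a closed set for the quotient topology, but they converge to the vertex in the metric topology.

(c) For the same group, the injection $\Bbar\times\Bbar\to\overline G^\an$ is not a homeomorphism onto its image. Here $\overline G=\PP^3$, with boundary $\PP^1\times\PP^1$. If $\xi$ is an end of the tree, then $\Thbar(\xi,\cdot)$ is the standard map from the compactified tree to the analytification of a line of this quadric. In that space, any sequence of distinct neighbours of a vertex converges to the vertex.
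\end{Remark}

\medskip

\noindent{\bf Further questions:} When $k$ is not locally compact and $G_\ad$ is isotropic, Theorem \ref{thm-comparison} shows that the closure of $\Theta(x,\Bb)$ is strictly larger than $\Bbar_\Sigma$. We have not described the additional points in terms of the building. Also, the proof of Proposition \ref{prop-main} does not use functoriality, which is needed only to produce toral maps. It would be interesting to construct such maps directly from a valuation of the root datum.

\end{document}
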